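# How much can an expert gain by waiting?

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the model of Azar, Ban and Mansour, an expert who must time a single prediction watches a random walk $S_T,S_{T-1},\dots,S_1$ and is paid $S_t^2/t$ if he stops at $t$. For Gaussian steps they showed that his optimal expected reward is $\Psi(T)=2\log\log T+O(\log\log\log T)$.

We obtain three improvements. (1) For Gaussian steps, $\Psi(T)=2\log\log T+\log\log\log T-\log\pi-2+o(1)$, and an explicit formula is accurate to $O((\log\log T)^2/\log T)$. (2) We determine the optimal threshold to the same accuracy, and prove their two conjectures, on the threshold and on the second derivative of the value function. (3) For every step distribution of mean zero and variance one, we determine $\Psi(T)$ up to $o(1)$, together with an asymptotically optimal policy and the limit law of the prediction time. The three-term Gaussian formula holds with the same constant if and only if the step $\xi$ satisfies $\mathbb E[\xi^2;|\xi|>x]=o(1/\log\log x)$.

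## 1 Introduction

Suppose a market is estimating a quantity that will be revealed $T$ periods from now, and an analyst has a better signal than the market. He may publish one forecast, and is paid for the improvement it makes. His advantage shrinks as the deadline approaches. On any particular day, however, his forecast may be so close to the market's that it is worth little, and so he has a reason to wait.

### 1.1 The Expert's Dilemma

Azar, Ban and Mansour (2016), henceforth ABM, studied this situation with Gaussian signals and the logarithmic market scoring rule. They reduced it to a *canonical problem*: a random walk is revealed backwards, and stopping with $t$ periods left pays $S_t^2/t$. They showed that it is optimal to stop once $|S_t|$ reaches a threshold $\theta(t)$. In market terms, an expert of quality $q$ speaks when his signal is at least $\sqrt q\,\theta(t)$ away from the market's. His expected score is $\frac q2\Psi(T)-\frac12(q+\log(1-q))$, where $\Psi(T)$ is the value of the canonical problem.

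Their main estimate (Corollary 5.1) is that, for large $T$,
$$-32\log\log\log T-8\le \Psi(T)-2\log\log T\le 8\log\log\log T+6 .$$
They bounded $\theta(t)$ by $O(t\sqrt{\log\log t})$ and conjectured that its order is $\sqrt{t\log\log t}$. They also conjectured a bound on the second derivative of the value function, asked when the expert is likely to speak, and suggested that non-Gaussian walks should behave similarly.

### 1.2 Summary of Results

For Gaussian steps we show that
$$\frac{\theta^2(T)}T=2\log\log T+\log\log\log T-\log\pi+o(1),\qquad \Psi(T)=\frac{\theta^2(T)}T-2+o(1).$$
Propositions 3.1 and 4.1 give explicit formulas with error $O((\log\log T)^2/\log T)$, which is smaller than every power of $1/\log\log T$. This proves the threshold conjecture, with constant $\sqrt2$. Proposition 4.2 proves the second derivative conjecture.

We then remove the Gaussian assumption from the canonical problem. Let the step $\xi$ have mean zero and variance one, and put $\sigma_x^2=\mathbb E[\xi^2;\xi^2\le x]$. For large $T$, define $m_T>0$ by
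$$\sqrt{\frac{\log\log T}{\pi}}\ \sum_{t\le T}\frac1t\exp\Big(-\frac{m_T}{2\sigma_t^2}\Big)=1, \tag{1}$$
where terms with $\sigma_t=0$ are zero. Proposition 5.1 shows, with no further hypothesis, that
$$\Psi(T)=m_T-2+o(1),$$
and that stopping when $S_t^2/t\ge m_t$ achieves this value. Since infinite variance gives $\Psi(T)=\infty$, this covers, up to scaling, every centered walk for which the question is meaningful.

The same proposition describes the prediction time $\tau$ of every asymptotically optimal policy. For the Gaussian walk, the simple walk and many others, $\log\tau/\log T$ is asymptotically uniform on $[0,1]$.

### 1.3 Related Work

ABM is the closest work. Its sequel, Ban, Azar and Mansour (2017), allows repeated predictions, in which case the expert has no reason to wait.

The maximum in hindsight is classical. Darling and Erdős (1956) found the Gumbel limit of $\max_{t\le T}|S_t|/\sqrt t$ through the Ornstein–Uhlenbeck process. Einmahl (1989) showed that their theorem holds exactly when $\mathbb E[\xi^2;|\xi|>x]=o(1/\log\log x)$. Dierickx and Einmahl (2018) proved a version for all finite-variance walks using the normalization $\sigma_t\sqrt t$, and found a shifted limit in the borderline case. Our coupling (Lemma 5.2) is a quantitative variant of theirs, and follows the double truncation idea of Feller (1946) and Einmahl (1989). These results do not determine the stopping value, and the expected maximum can even be of a larger order (Section 6.2).

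Graversen and Peskir (2000) bounded the Ornstein–Uhlenbeck maximum at stopping times up to constant factors. We use the same mean exit time function. The use of the principal eigenvalue for square-root boundaries goes back to Breiman (1967).

Kühne and Rüschendorf (2000, 2003) approximate stopping problems by Poisson problems, whose values solve differential equations. That picture guides our analysis. Here, however, high rewards come in long clusters, and the expert cannot recognize the top of a cluster. This is the source of the constant $-2$.

### 1.4 Paper Organization

Section 2 sets up the model. Sections 3 and 4 treat the reward and the threshold for Gaussian steps, and Section 5 treats general steps. Section 6 discusses the results. Three technical proofs are in the Appendix.

## 2 Model

### 2.1 The canonical problem

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with mean zero and variance one. Put $S_t=\xi_1+\dots+\xi_t$ and $R_t=S_t^2/t$. A *policy* is a random time $\tau\in\{1,\dots,T\}$ such that $\{\tau=t\}$ is determined by $S_t,\dots,S_T$. We write $\Psi(T)=\sup_\tau\mathbb E R_\tau$, and $\psi_t(c)$ for the optimal expected reward with horizon $t$ given $S_t=c$. Throughout,
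$$L=\log T,\qquad \ell=\log\log T,$$
$Z$ is standard normal, and $C$ is a constant that may change from line to line.

For Gaussian steps we use the following facts from ABM (Propositions 4.1 and 4.2, and inequality (11)). The function $\psi_t$ is even and nondecreasing in $|c|$, and $|\psi_t'(c)|\le2|c|/t$ almost everywhere. Moreover, $\psi_t(c)=c^2/t$ exactly when $|c|\ge\theta(t)$.

### 2.2 Logarithmic time

Let $B$ be a Brownian motion and $U_y=B_y/\sqrt y$. Then $u\mapsto U_{Te^{-u}}$ is a stationary Ornstein–Uhlenbeck process, with semigroup
$$P_uf(x)=\mathbb Ef\big(e^{-u/2}x+\sqrt{1-e^{-u}}\,Z\big).$$
Its square $X_u$ has generator $\mathcal Af(r)=2rf''(r)+(1-r)f'(r)$. With suprema over stopping times, and $\mathbb E_r$ denoting a start at $X_0=r$, define
$$V^+(s,r)=\sup_{\eta\le s}\mathbb E_rX_\eta,\qquad V^-(s,r)=\sup_{\eta\le s}\mathbb E_r\big[(1-e^{-(s-\eta)})X_\eta\big].$$

**Lemma 2.1.** *For Gaussian steps, $V^-(L,r)\le\psi_T(\sqrt{Tr})\le V^+(L,r)$.*

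*Proof.* Take $S_t=B_t$. The upper bound holds because $V^+$ allows stopping at real times. For the lower bound, replace a real stopping time $y\in[1,T]$ by the next integer time, $\tau=\lfloor y\rfloor$. Given the path observed down to $y$, the expectation of $U_\tau^2$ is $1+(U_y^2-1)\tau/y\ge(1-1/y)U_y^2$. By the Markov property, having observed $B$ between past integer times does not increase the discrete value. $\square$

### 2.3 Preliminaries

Define
$$H(r)=\sum_{k\ge1}\frac{r^k}{k\,(2k-1)!!},\qquad\text{so that}\qquad H'(r)=\frac{e^{r/2}}{\sqrt r}\int_0^{\sqrt r}e^{-y^2/2}dy .$$
The series shows that $H$ is increasing and convex, and that
$$\mathcal AH=1,\qquad H\le rH'\le(1+r)H,\qquad \mathbb EH(aZ^2)=\log\frac1{1-a}\quad(0\le a<1). \tag{2}$$
In particular, the mean time for $X$ to reach $r$ from $x\le r$ is $H(r)-H(x)$. Integration by parts gives, as $r\to\infty$,
$$H=\sqrt{\frac{2\pi}r}\,e^{r/2}\Big(1+\frac1r+O(r^{-2})\Big),\qquad \frac H{H'}=2+\frac2r+O(r^{-2}),\qquad \frac{HH''}{H'^2}=1+O(r^{-2}). \tag{3}$$

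Define $\rho(s)$ and $v(s)$, for $s\ge0$, by
$$\int_0^{\rho(s)}\frac{H(r)H''(r)}{H'(r)}\,dr=s,\qquad v(s)=\rho(s)-\frac{H(\rho(s))}{H'(\rho(s))}. \tag{4}$$
Both vanish at zero. Differentiation and the convexity of $H$ give, for $s>0$,
$$v'=\frac1{H'(\rho)},\qquad v''=-\frac{v'}{H(\rho)},\qquad v(s)+v'(s)H(r)\ge r\quad\text{for all }r\ge0. \tag{5}$$
By (3), $s=H(\rho)(1+O(\rho^{-2}))$ for large $s$. Hence $v'(s)\sim2/s$, and
$$\rho(L)=2\ell+\log\frac\ell\pi+\frac{\log(\ell/\pi)-2}{2\ell}+O\Big(\frac{\log^2\ell}{\ell^2}\Big),\qquad v(L)=\rho(L)-2-\frac1\ell+O\Big(\frac{\log\ell}{\ell^2}\Big). \tag{6}$$

**Lemma 2.2.** *Let $X$ be stationary.*

1. *For $r\ge2$ and $n>0$, $\ \Pr[\max_{0\le u\le n}X_u\ge r]\le(n+C\log r)/H(r)$.*
2. *If $r(\cdot)$ is a positive step function on a bounded interval $I$, then*
$$\Pr[X_u<r(u)\text{ for all }u\in I]\le\exp\Big(-\int_I\frac{du}{H(r(u))}\Big).$$

*Proof.* From a start $x<r$, optional stopping of $H(X_u)-u$ bounds the first probability by $(n+H(x))/H(r)$. By (3), $\mathbb E\min(H(Z^2),H(r))\le C\log r$, which gives part 1.

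For part 2, kill the Ornstein–Uhlenbeck process when it leaves $(-\sqrt r,\sqrt r)$. The killed semigroup is self-adjoint in Gaussian $L^2$ and has norm $e^{-\lambda u}$, where $\lambda$ is the principal Dirichlet eigenvalue. Started from the Gaussian measure weighted by the principal eigenfunction, the exit time is exponential with mean $1/\lambda$. Therefore $1/\lambda\le H(r)$. Multiplying the operator norms over the steps of $r(\cdot)$ gives the claim. $\square$

## 3 Bounds on the Optimal Reward

In this section and the next, the steps are Gaussian.

**Proposition 3.1.** *For large $T$, with $v$ given by (4),*
$$v(L)-\frac CL\le\psi_T(0)\le\Psi(T)\le v(L)+\frac{C\ell^2}L .$$

We compare the value with functions close to $v(s)+v'(s)H(r)$. Running the clock slightly fast gives a supermartingale above the reward. Running it slightly slow gives a submartingale, and pays for the restriction to integer times. We begin with the upper bound.

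**Lemma 3.1.** *For large $L$, both $V^+(L,0)$ and $\mathbb EV^+(L,Z^2)$ are at most $v(L)+C\ell^2/L$.*

*Proof.* Put $p(s)=s+2\log^2s$, $f=v\circ p$, $a(s)=1-2/s$, and
$$\phi(s,r)=f(s)+f'(s)H(a(s)r).$$
Write $y=ar$. By (2),
$$\mathcal A[H(ar)]=a-(1-a)yH'(y)\le1-\tfrac2sH(y).$$
By (5), $-f''/f'=p'/H(\rho(p))-p''/p'\sim1/s$. Since $a'>0$, for large $s$ and all $r$ we get
$$(\mathcal A-\partial_s)\phi\le-\Big(\frac{2f'}s+f''\Big)H(y)\le0 .$$

Next we check that $\phi\ge r$. Define $\tilde p$ by $v(\tilde p)=av(p)$. By (5) and (3), $d\log v'/dv=-H'(\rho)/H(\rho)\to-1/2$. Therefore
$$\log\frac{v'(\tilde p)}{v'(p)}=(2+o(1))\frac{\log s}s,\qquad\text{while}\qquad\log(ap')=(4+o(1))\frac{\log s}s .$$
Thus $af'\ge v'(\tilde p)$ for large $s$, and (5) gives $a\phi\ge v(\tilde p)+v'(\tilde p)H(ar)\ge ar$.

Fix $s_0$ beyond which both properties hold. For $u\le L$, the process $\phi(L+s_0-u,X_u)$ is a nonnegative supermartingale that dominates $X_u$. Hence $V^+(L,r)\le\phi(L+s_0,r)$. By (2), both quantities in the lemma are at most
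$$f(L+s_0)+f'(L+s_0)\log\frac{L+s_0}2=v(L)+O(\ell^2/L).\qquad\square$$

**Lemma 3.2.** *There is a constant $C$ such that $V^-(s,0)\ge v(s-C)$ for all $s\ge C$.*

*Proof.* For a large constant $s_1$ and $s\ge s_1$, put $p(s)=\int_{s_1}^s(1-e^{-y/2})dy$, $f=v\circ p$, and $\phi(s,r)=f(s)+f'(s)H(r)$. Since $H(\rho(p))\le H(\rho(s))\le2s$, for $s>s_1$ we have
$$f''=v'(p)\Big(\frac{e^{-s/2}}2-\frac{p'^2}{H(\rho(p))}\Big)\le0,\qquad\text{and so}\qquad(\mathcal A-\partial_s)\phi=-f''H\ge0 .$$

Start at $X_0=0$, and stop when $X$ first equals $\rho(p(s))$, where $s$ is the time remaining. This happens by the time $s=s_1$, because $\rho(0)=0$. Until then, $\phi$ is a bounded submartingale. At the stopping point, writing $\rho=\rho(p(s))$ and using (2),
$$\phi=\rho-e^{-s/2}\frac{H(\rho)}{H'(\rho)}\le\rho-\frac{e^{-s/2}\rho}{1+\rho}\le(1-e^{-s})\rho ,$$
since $1+\rho\le e^{s/2}$ when $s_1$ is large. The right side is the reward in $V^-$. Hence $V^-(s,0)\ge f(s)\ge v(s-s_1-2)$. $\square$

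Proposition 3.1 follows from Lemmas 2.1, 3.1 and 3.2, since $v'(s)\sim2/s$ and $\psi_T$ is smallest at zero.

## 4 Bounds on the Optimal Threshold

The next proposition, together with (6), proves conjecture (18) of ABM.

**Proposition 4.1.** *With $\rho$ given by (4),*
$$\frac{\theta^2(T)}T=\rho(L)+O\Big(\frac{\ell^2}L\Big).$$
*In particular, $\theta(t)\sim\sqrt{2t\log\log t}$.*

*Proof.* An expert near the threshold weighs the chance of climbing higher against that of falling back to zero, where we already know his value. These chances are governed by the scale function
$$k(r)=\int_0^r\sqrt{\frac\pi{2y}}\,e^{y/2}dy,$$
which satisfies $\mathcal Ak=0$ for $r>0$. The difference $d=k-H$ satisfies $0<d'(r)\le1/r$, so $d(r)=O(\log r)$ for large $r$.

For $w=v(L)+O(\ell^2/L)$, let $r(w)$ maximize $(r-w)/k(r)$ over $r>0$. Then $r(w)>w$, and $r(w)$ solves $r-k/k'=w$. Thus $r(w)=\rho(L)+o(1)$, and at this point $k/k'=H/H'+O(\log\ell/L)$. The derivative of $r-H/H'$ tends to one by (3). Comparing with (4) gives
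$$r(w)=\rho(L)+O(\ell^2/L). \tag{7}$$
Write $b=r(w)$. By maximality,
$$w+(b-w)\frac{k(r)}{k(b)}\ge r\quad\text{for all }r\ge0,\text{ with equality at }r=b. \tag{8}$$

*Upper bound.* Take $w=v(L)+C\ell^2/L$, so that $V^+(s,0)\le V^+(L,0)\le w$ for $s\le L$. Evaluated along $X$ and stopped at zero, the left side of (8) is a nonnegative local martingale. It dominates the reward before zero is hit, and the remaining value when zero is hit. Hence $V^+(L,b)\le b$, and Lemma 2.1 gives $\theta^2(T)/T\le b$.

*Lower bound.* Take $w=v(L)-\ell^2/L$, and start at $r=b-1/L$. Let $\zeta$ be the exit time from $(0,b)$. The probability of exit at zero is $\alpha=1-k(r)/k(b)\sim1/(2L)$, and
$$\mathbb E\zeta=(1-\alpha)H(b)-H(r)=d(r)-(1-\alpha)d(b)\le\alpha d(b)\le C\alpha\log\ell .$$
Wait until $\zeta\wedge L/2$. If zero has been hit, continue as in Lemma 3.2, which earns at least $v(L)-C(1+\zeta)/L$. Otherwise stop. This gives
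$$V^-(L,r)\ge(1-\alpha)b+\alpha v(L)-be^{-L/2}-\frac{C(\alpha+\mathbb E\zeta)}L-C\ell\Pr[\zeta>L/2].$$
By Markov's inequality, the three error terms total $O(\alpha\ell\log\ell/L)=o(\alpha\ell^2/L)$. Therefore
$$V^-(L,r)>(1-\alpha)b+\alpha w\ge r,$$
where the last inequality is (8). Stopping at $r$ is thus not optimal, so $\theta^2(T)/T>b-1/L$. Now apply (7). $\square$

We also obtain conjecture (25) of ABM. The points $\pm\theta(t)$ are excluded because $\psi_t$ has corners there.

**Proposition 4.2.** *For $t\ge2$ and $|c|\ne\theta(t)$,*
$$0\le\psi_t''(c)\le\frac Ct\Big(1+\frac{\min(c^2,\theta^2(t))}t\Big).$$
*Hence $\psi_t''(c)=O(\log\log t/t)$, uniformly in such $c$.*

The proof is in Appendix C.

## 5 Other Random Walks

From now on $\xi$ is any random variable with mean zero and variance one. Error terms may depend on its law. Let $m_t$ be given by (1) for large $t$, and set $m_t=0$ for the finitely many remaining $t$, including $t=1$. For a given horizon $T$, write
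$$m=m_T,\qquad G_t(x)=\sqrt{\frac\ell\pi}\sum_{i\le t}\frac1i\exp\Big(-\frac x{2\sigma_i^2}\Big),\qquad\Lambda(t)=G_t(m).$$
We use these definitions for all real $t\ge0$. Note that $\Lambda(T)=1$. Informally, $\Lambda(t)$ is the fraction of the expert's opportunities that remain at time $t$.

**Proposition 5.1.** *For every step distribution of mean zero and variance one:*

1. *$\Psi(T)=m_T-2+o(1)$.*
2. *The policy that stops as soon as $R_t\ge m_t$ earns $\Psi(T)-o(1)$.*
3. *For any policies $\tau=\tau_T$ that earn $\Psi(T)-o(1)$, the law of $\Lambda(\tau)$ tends to the uniform law on $[0,1]$, and $R_\tau-m_\tau\to0$ in probability.*

**Corollary 5.1.** *Let $\Delta(x)=\mathbb E[\xi^2;|\xi|>x]\log\log x$. We always have $\Psi(T)\sim2\log\log T$. If $\Delta(x)\to c\in[0,\infty)$, then*
$$\Psi(T)=2\log\log T+\log\log\log T-\log\pi-2-2c+o(1), \tag{9}$$
*and $\log\tau/\log T$ is asymptotically uniform on $[0,1]$ for the policies in part 3. Conversely, if (9) holds with $c=0$, then $\Delta(x)\to0$.*

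The proof has three ingredients. A coupling with Brownian motion tells us how often high rewards occur, and this suffices for the lower bound. The coupling does not respect the expert's information, so the upper bound needs two more facts. First, whenever he stops at a high reward, the walk has probability about $e^{-x/2}$ of soon offering $x$ more. Second, what he has seen says almost nothing about much smaller times. Together, these limit the rate at which any policy can collect high rewards.

### 5.1 High rewards

We first record properties of $G_t$. Since $\sigma_i\le1$,
$$G_t(x+y)\le e^{-y/2}G_t(x)\qquad(y\ge0). \tag{10}$$
Put $m^0=2\ell+\log(\ell/\pi)$. The function $\sigma_x$ increases to one. Bounding all terms of (1) from above, and the terms with $t\ge T^{1/\ell}$ from below, gives
$$\sigma^2_{T^{1/\ell}}\,m^0-o(1)\le m\le\sigma_T^2\,m^0+o(1). \tag{11}$$
In particular $m\sim2\ell$. Also, for large $T$,
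$$\text{the $i$th term of $G_t(x)$ is at most }L^{-1/2}/i\quad\text{whenever }x\ge3\ell/2. \tag{12}$$

**Lemma 5.1.** *Let $t_*$ be the least integer with $G_{t_*}(m-5\log\ell)\ge1$. For $t_*\le t\le T$, define $b_t\in[m-5\log\ell,m]$ by $G_t(b_t)=1$. Uniformly in this range, $\log t=L^{1-o(1)}$ and $m_t=b_t+o(1)$. For fixed $a>0$, uniformly over $t\le T$ with $\Lambda(t)\ge a$,*
$$m_t=m+2\log\Lambda(t)+o(1).$$

*Proof.* The inequality $1\le\sqrt\ell\,(1+\log t)e^{-b_t/2}$ gives $\log t=L^{1-o(1)}$. Hence $G_t(m_t)=\sqrt{\ell/\log\log t}=1+o(1)$, and (10) gives $m_t=b_t+o(1)$.

For the last claim put $x=-2\log\Lambda(t)$, which is bounded. By (10), $G_t(m-x)\ge1$, so $t\ge t_*$. Terms with $i\le L$ are negligible by (12), and the others have $\sigma_i=1-o(1)$. Thus $G_t(m-x)=e^{x/2}\Lambda(t)+o(1)=1+o(1)$, and (10) gives $b_t=m-x+o(1)$. $\square$

The next lemma is proved in Appendix A.

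**Lemma 5.2.** *For each large $T$, the walk can be coupled with a Brownian motion so that the following holds on an event $\Omega_T$. For $t\le L$ we have $R_t\le\ell$. For $L<t\le T$ and $y\in[t-1,t]$,*
$$\big|\max(R_t,\ell)-\max(\sigma_t^2U_y^2,\ell)\big|\le30/\sqrt\ell .$$
*Moreover, $\Pr[\Omega_T^c]=o(1/\ell)$ and $\sup_\tau\mathbb E[R_\tau;\Omega_T^c]\to0$, where the supremum is over policies.*

**Lemma 5.3.** *Uniformly in $0\le a<b\le T$ and $x\ge0$,*
$$\Pr\Big[\Omega_T,\ \max_{a<t\le b}R_t\ge m+x\Big]\le\big(\Lambda(b)-\Lambda(a)+o(1)\big)\Big(1+\frac x\ell\Big)e^{-x/2}.$$
*Consequently, for fixed $x\ge0$,*
$$\limsup_{T\to\infty}\ \sup_\tau\mathbb E(R_\tau-m-x)^+\le2e^{-x/2}. \tag{13}$$

*Proof.* On $\Omega_T$ only times $t>L$ matter. Cover them by the intervals $(y_j,y_{j+1}]$, where $y_j=L^j\max(a,L)$ and $y_j<b$. An exceedance in the $j$th interval forces $U^2$ to reach
$$r=m/\sigma^2_{y_{j+1}}+x-60/\sqrt\ell=(2+o(1))\ell+x.$$
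The interval has logarithmic length $\ell$. By Lemma 2.2(1) and (3), this has probability at most
$$(1+o(1))\Big(1+\frac x\ell\Big)e^{-x/2}\cdot\ell\sqrt{\frac\ell\pi}\exp\Big(-\frac m{2\sigma^2_{y_{j+1}}}\Big).$$
Since $\sigma$ is nondecreasing, the factor after the dot is at most $(1+o(1))(\Lambda(y_{j+2})-\Lambda(y_{j+1}))$. These increments sum to at most $\Lambda(bL^2)-\Lambda(a)$, and $\Lambda(bL^2)=\Lambda(b)+o(1)$ by (12). This proves the first claim. For (13), integrate it with $a=0$ and $b=T$, and use Lemma 5.2 on $\Omega_T^c$. $\square$

Let $\mathcal G_t$ be generated by the unordered multiset $\{\xi_1,\dots,\xi_t\}$ and by $\xi_{t+1},\xi_{t+2},\dots$. It contains everything the expert knows at time $t$. Given $\mathcal G_t$, the first $t$ steps are in uniformly random order. Define
$$\pi_N(x)=\Pr\Big[\max_{N/2\le t\le N}R_t\ge R_N+x\ \Big|\ \mathcal G_N\Big],$$
computed under this random ordering. The following lemma is proved in Appendix B.

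**Lemma 5.4.** *Almost surely,*
$$\lim_{r\to\infty}\ \sup_{N:\,R_N>r}\ \sup_{x\ge0}\big(e^{-x/2}-\pi_N(x)\big)^+=0 .$$

### 5.2 The lower bound

**Lemma 5.5.** *The policy $\tau$ that stops as soon as $R_t\ge m_t$ satisfies $\mathbb ER_\tau\ge m-2-o(1)$.*

*Proof.* For $t_*\le i\le T$, let $h_i$ be the last term of $G_i(b_i)$. By (12), $h_i=o(1)$ uniformly. For $i>t_*$, inequality (10) gives
$$1-h_i=G_{i-1}(b_i)\le e^{-(b_i-b_{i-1})/2},\qquad\text{so}\qquad h_i\ge(1-o(1))\frac{b_i-b_{i-1}}2 .$$
The same argument at $i=t_*$ shows that $b_{t_*}=m-5\log\ell+o(1)$.

Let $t\ge t_*$. On $\Omega_T\cap\{\tau\le t\}$, for every $t<i\le T$ and $y\in[i-1,i]$, we have $U_y^2<r_i$, where $r_i=(b_i+o(1))/\sigma_i^2$ is deterministic. By (3), $\log(\frac i{i-1})/H(r_i)=(1+o(1))h_i$. Lemma 2.2(2) and $b_T=m$ therefore give
$$\Pr[\Omega_T,\ \tau\le t]\le\exp\Big(-(1-o(1))\frac{m-b_t}2\Big).$$

Given $0\le x\le4\log\ell$, apply this to the largest $t$ with $b_t\le m-x$. If $\tau>t$, then $R_\tau\ge m_\tau\ge m-x-\epsilon_T$, where $\epsilon_T\to0$ by Lemma 5.1. Hence, uniformly in this range,
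$$\Pr[R_\tau<m-x-\epsilon_T]\le e^{-(1-o(1))x/2}+o(1/\ell).$$
At $x=4\log\ell$ the right side is $o(1/\ell)$. Since $R_\tau\ge0$ and $m=O(\ell)$, integrating gives $\mathbb E(m-R_\tau)^+\le2+o(1)$. $\square$

### 5.3 The upper bound and the prediction time

We use the theorem of Dembo, Kagan and Shepp (2001): for i.i.d. steps of finite variance and $n\le N$, any square-integrable functions of $S_n$ and of $S_N$ have correlation at most $\sqrt{n/N}$. By the Markov property, an event determined by $(S_t)_{t\le n}$ and an event determined by $(S_t)_{t\ge N}$ then have covariance at most $\sqrt{n/N}$.

**Lemma 5.6.** *Let $\tau=\tau_T$ be any policies and put $Y=e^{(R_\tau-m)/2}$. For fixed $0\le a<b\le1$ and $z>0$,*
$$\mathbb E\big[\min(Y,e^z);\ a\le\Lambda(\tau)\le b\big]\le(b-a)\Pr[\Lambda(\tau)\le b]+o(1).$$

*Proof.* Let $A$ be the event that $R_t\ge m+2z$ for some $t\in[\tau/2,\tau]$. We claim that
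$$\mathbb E\big(\min(e^{-z}Y,1)-\Pr[A\mid\mathcal G_\tau]\big)^+\to0 .$$
If $R_\tau\le\ell$, then $Y=o(1)$. If $R_\tau\ge m+2z$, then $A$ holds. In the remaining case apply Lemma 5.4 with $x=m+2z-R_\tau$, and use bounded convergence. Consequently the left side of the lemma is at most $e^z\Pr[A,\ a\le\Lambda(\tau)\le b]+o(1)$.

Let $t_a$ and $t_b$ be the least and greatest integers in $[1,T]$ at which $\Lambda\in[a,b]$. The last event implies that $\tau\le t_b$, and that the level $m+2z$ is reached in $[t_a/2,t_b]$. By Lemma 5.3 and (12), it is reached in $(t_b/L,t_b]$ with probability $o(1)$, and in $[t_a/2,t_b/L]$ with probability at most $(b-a)e^{-z}+o(1)$. The latter event has covariance at most $L^{-1/2}$ with $\{\tau\le t_b\}$. The lemma follows. $\square$

*Proof of Proposition 5.1.* Take any policies $\tau_T$. By (13), the pairs $(\Lambda(\tau),Y)$ are tight in $[0,1]\times[0,\infty)$. Pass to a subsequence along which they converge in law to $(\mathsf u,\mathsf y)$. Again by (13), along this subsequence
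$$\limsup\tfrac12\,\mathbb E(R_\tau-m)\le\mathbb E\log\mathsf y. \tag{14}$$

Let $F$ be the distribution function of $\mathsf u$, and let $f\ge0$ be continuous on $[0,1]$. Apply Lemma 5.6 to the intervals of a partition, pass to the limit, refine the partition, and let $z\to\infty$. This gives $\mathbb E[\mathsf yf(\mathsf u)]\le\int_0^1f(a)F(a)\,da$. In other words,
$$\nu(da)=F(a)\,da-\mathbb E[\mathsf y;\ \mathsf u\in da]$$
is a nonnegative measure.

Put $\kappa(x)=x-1-\log x\ge0$, with $\kappa(0)=\infty$. For $\epsilon>0$, Fubini's theorem gives
$$\int_0^1\frac{F(a)}{a+\epsilon}\,da=\log(1+\epsilon)-\mathbb E\log(\mathsf u+\epsilon).$$
Therefore
$$\mathbb E\log\mathsf y=-1+\log(1+\epsilon)-\int\frac{\nu(da)}{a+\epsilon}-\mathbb E\,\kappa\Big(\frac{\mathsf y}{\mathsf u+\epsilon}\Big). \tag{15}$$
Letting $\epsilon\to0$ shows that $\mathbb E\log\mathsf y\le-1$. With (14), this proves $\Psi(T)\le m-2+o(1)$. Lemma 5.5 completes parts 1 and 2.

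Now suppose the policies earn $\Psi(T)-o(1)$. Then $\mathbb E\log\mathsf y=-1$, so the last two terms of (15) tend to zero with $\epsilon$. Thus $\nu=0$ and, by Fatou's lemma, $\mathsf y=\mathsf u>0$ almost surely. It follows that $a\,dF(a)=F(a)\,da$. So $F(a)/a$ is constant on $(0,1]$, and $F(a)=a$.

Every subsequential limit is therefore the same. Hence $\Lambda(\tau)$ is asymptotically uniform, and $R_\tau-m-2\log\Lambda(\tau)\to0$ in probability. Lemma 5.1 gives part 3. $\square$

*Proof of Corollary 5.1.* The first claim follows from $m\sim2\ell$. Inequality (11) can be rewritten as
$$-(2+o(1))\Delta\big(T^{1/(2\ell)}\big)-o(1)\le m-m^0\le-(2+o(1))\Delta\big(\sqrt T\big)+o(1).$$
This gives (9) and its converse. If $\Delta\to c$, then $m/\sigma_t^2=m^0+o(1)$ uniformly for $T^{1/\ell}\le t\le T$. Hence $\Lambda(t)=\log t/\log T+o(1)$ uniformly for $1\le t\le T$, which gives the limit law. $\square$

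## 6 Discussion

### 6.1 Conclusions

For every finite-variance walk, a far-sighted expert should stop when the current reward exceeds the value of starting afresh by two. The margin is there because a high reward may still climb before it falls. Under the tail condition of Corollary 5.1, he speaks with about $T^{\mathsf u}$ periods left, where $\mathsf u$ is uniform. This makes precise ABM's remark that the expert seems to wait through most of the horizon.

### 6.2 Stopping versus hindsight

ABM bound $\Psi(T)$ by $\mathbb E\max_{t\le T}R_t$. For general walks this comparison fails even at first order. Take a symmetric step with $\Pr[\xi^2>x]\asymp x^{-1}(\log x)^{-3/2}$, scaled to variance one. By independence, $\Pr[\max_{t\le T}\xi_t^2/t>x]\ge c/(x\sqrt{\log x})$ for $2\le x\le T$. Since $\xi_t^2/t\le4\max_{i\le T}R_i$, the expected maximum is at least $c\sqrt{\log T}$, whereas $\Psi(T)\sim2\log\log T$. The expert cannot exploit huge steps because $\frac1t\sum_{i\le t}\xi_i^2$ is a backward martingale.

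### 6.3 Future Work

We have not determined the exact order of the error in Proposition 3.1. For non-Gaussian steps, we describe where near-optimal policies stop with high probability, but not the exact optimal stopping set. Our non-Gaussian results concern the reward $S_t^2/t$. The logarithmic score of a non-Gaussian market would give a different reward and needs its own analysis.

## A Proof of Lemma 5.2

All indices are at most $T$. Put $K=\ell^8$, and let $I_k$ be the block of integers in $[2^k,2^{k+1})\cap[1,T]$.

**Decomposition.** Let $J_i=1$ if $i\le K^2$ or $\xi_i^2>i/K$, and $J_i=0$ otherwise. For $i>K^2$, let $\mu_i$ and $\bar\sigma_i^2$ be the mean and variance of $\xi_i$ given $J_i=0$, and let $s_i=\sigma_{i/K}$. For $i\le K^2$, set all three to zero. For $i>K^2$, the Markov and Cauchy–Schwarz inequalities give
$$p_i:=\mathbb EJ_i\le K/i,\qquad\mu_i^2\le4p_i,\qquad(\bar\sigma_i-s_i)^2\le|\bar\sigma_i^2-s_i^2|\le6p_i. \tag{16}$$

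Put $e_i=J_i\xi_i+(1-J_i)\mu_i$. This is a conditional expectation of $\xi_i$, so $\mathbb Ee_i=0$ and $\mathbb Ee_i^2\le1$. We may realize the steps as
$$\xi_i=e_i+(1-J_i)\eta_i,$$
where the $\eta_i$ are independent of each other and of the sequence $(e_i,J_i)$. Here $\eta_i$ has the law of $\xi_i-\mu_i$ given $J_i=0$, and $\eta_i=0$ for $i\le K^2$.

We use the following theorem of Sakhanenko (1985); see also Shao (1995). Independent centered variables $Y_i$ with finite fourth moments can be coupled with independent centered normals $N_i$ of the same variances so that
$$\mathbb E\max_t\Big|\sum_{i\le t}(Y_i-N_i)\Big|^4\le C\sum_i\mathbb EY_i^4,$$
with $C$ absolute. Apply it to $Y_i=\eta_i/\sqrt i$, for which
$$\sum_i\mathbb EY_i^4\le C\,\mathbb E\Big[\xi^4\sum_{i\ge K\xi^2}i^{-2}\Big]\le C/K .$$
Write $N_i=\bar\sigma_iZ_i/\sqrt i$ with $Z_i=B_i-B_{i-1}$. We choose the Brownian motion so that $(\eta,B)$ is independent of $(e,J)$. Then
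$$S_t/\sqrt t=\sigma_tU_t+\mathcal E_t+\Gamma_t+F_t, \tag{17}$$
where
$$\mathcal E_t=\frac1{\sqrt t}\sum_{i\le t}\big[(\eta_i-\bar\sigma_iZ_i)-J_i\eta_i+(\bar\sigma_i-s_i)Z_i\big],$$
$$\Gamma_t=\frac1{\sqrt t}\sum_{i\le t}(s_i-\sigma_t)Z_i,\qquad F_t=\frac1{\sqrt t}\sum_{i\le t}e_i .$$

**The term $\mathcal E$.** For any real sequence, summation by parts gives
$$\max_t\frac1{\sqrt t}\Big|\sum_{i\le t}x_i\Big|\le2\max_t\Big|\sum_{i\le t}\frac{x_i}{\sqrt i}\Big|.$$
Use the coupling for the first part of $\mathcal E$, and Doob's inequality with (16) for the other two. This gives
$$\mathbb E\max_t\mathcal E_t^2\le CK^{-1/2}+C\sum_{i>K^2}p_i/i\le C\ell^{-4}. \tag{18}$$

**The term $\Gamma$.** The sequence $s_i$ is nondecreasing. Summation by parts gives $|\Gamma_t|\le\gamma_t\max_{i\le t}|U_i|$, where
$$\gamma_t=\sigma_t-s_t+\sum_{i<t}(s_{i+1}-s_i)\sqrt{i/t}\le1 .$$
Splitting the sum at $i=\lfloor\sqrt L\rfloor$ shows that $\max_{t>L}\gamma_t\to0$. Moreover,
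$$\sum_k\max_{t\in I_k}\gamma_t\le C\log K. \tag{19}$$
Indeed, on a block with $2^k>K^2$ we have $\sigma_t-s_t\le\sigma_{2^{k+1}}-\sigma_{2^k/K}$, and these bounds sum to $O(\log K)$. There are $O(\log K)$ earlier blocks. The remaining part of $\gamma_t$ contributes at most $C\sum_i(s_{i+1}-s_i)\le C$.

**The term $F$.** Since $\mathbb E|e_i|\le2\mathbb E[|\xi_i|J_i]$,
$$\sum_k\mathbb E\max_{t\in I_k}|F_t|\le C\sum_i\frac{\mathbb E|e_i|}{\sqrt i}\le CK. \tag{20}$$
Write $e_i=e_i'+e_i''$ with $e_i''=\xi_i1\{\xi_i^2>i\}$, and correspondingly $F=F'+F''$. We have $\sum_i\mathbb E|e_i''|/\sqrt i\le2$, so $|\mathbb EF_t'|=|\mathbb EF''_t|\le2$. Apply Doob's fourth moment inequality on each block and sum, using $\mathbb Ee_i'^2\le1$. This gives
$$\mathbb E\max_tF_t'^4\le C+C\sum_i\Big(\frac{\mathbb Ee_i'^2}i+\frac{\mathbb Ee_i'^4}{i^2}\Big)\le C\log K .$$
For the last step, the indices $i\le K^2$ contribute $O(\log K)$ to the second-moment sum. The others are handled by (16) and $\sum_{\xi^2\le i<K\xi^2}1/i\le1+\log K$. The fourth-moment sum is bounded, by (16) and $\mathbb E[\xi^4\sum_{i\ge\xi^2}i^{-2}]\le C$.

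Let $Q_t=\sum_{i\le t}\xi_i^2$. Expanding the square gives
$$F_t''^2\le\frac{Q_t}t+D,\qquad D=\sum_{i\ne j}\frac{|e_i''e_j''|}{\sqrt{ij}} .$$
The variable $D$ is stochastically dominated by its version for $T=\infty$, whose mean is at most $4$. Also, $Q_t/t=\mathbb E[\xi_1^2\mid\mathcal G_t]$. Doob's maximal inequality therefore gives $\Pr[\max_tQ_t/t>x]=o(1/x)$ as $x\to\infty$, uniformly in $T$. Optional stopping and Jensen's inequality give $\mathbb E(Q_\tau/\tau-x)^+\le\mathbb E(\xi^2-x)^+$ for every policy. Combining these facts with $F_t^2\le2F_t'^2+2D+2Q_t/t$, we obtain
$$\Pr\big[\max_t|F_t|>\sqrt\ell/4\big]=o(1/\ell),\qquad\sup_\tau\mathbb E(F_\tau^2-\ell)^+\to0. \tag{21}$$

**The event $\Omega_T$.** Call a block *exceptional* if it meets $[1,L]$, or contains a $t$ with $\gamma_t>\ell^{-2}$ or $|F_t|>1/\ell$. The set of exceptional blocks is independent of $B$. By (19) and (20), its expected size is $O(\ell^9)$. Let $\Omega_T$ be the event that:

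- $\max_t|\mathcal E_t|\le1/\ell$ and $\max_t|F_t|\le\sqrt\ell/4$;
- $\max_t|U_t|\le3\sqrt\ell$, and $|U_t|\le\sqrt\ell/4$ on exceptional blocks;
- $|B_y-B_t|\le t^{1/4}$ for all $L<t\le T$ and $y\in[t-1,t]$.

The reflection principle gives $\Pr[\max_{I_k}|U_t|>x]\le2e^{-x^2/4}$. So the second condition fails with probability $O(Le^{-9\ell/4}+\ell^9e^{-\ell/64})$. The third fails with probability at most $\sum_{t>L}2e^{-\sqrt t/2}$. With (18) and (21), we get $\Pr[\Omega_T^c]=o(1/\ell)$.

Suppose $\Omega_T$ holds. On an exceptional block, $|\Gamma_t|\le\sqrt\ell/4$: for $t\le L$ use $\gamma_t\le1$, and for $t>L$ use $\gamma_t=o(1)$. By (17), both $R_t$ and $\sigma_t^2U_t^2$ are then at most $\ell$. On any other block, $|S_t/\sqrt t-\sigma_tU_t|\le3/\ell$, so $|R_t-\sigma_t^2U_t^2|\le20/\sqrt\ell$. For $t>L$, the last two conditions give $|U_y^2-U_t^2|\le10/\sqrt\ell$. This proves the pathwise claims.

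Finally, (17) gives
$$R_\tau\le12\max_tU_t^2+3\max_t\mathcal E_t^2+3F_\tau^2.$$
The block tail bound gives $\mathbb E(\max_tU_t^2-9\ell)^+\to0$. By (18) and (21), uniformly over policies,
$$\mathbb E[R_\tau;\Omega_T^c]\le C\ell\Pr[\Omega_T^c]+o(1)=o(1).\qquad\square$$

## B Proof of Lemma 5.4

By the strong law, almost surely $S_N/N\to0$, $Q_N/N\to1$, and the empirical distributions of $\xi_1^2,\dots,\xi_N^2$ are uniformly integrable. Fix such a realization, and any sequence of $N$ along which $r=R_N\to\infty$. Then $N\to\infty$, and $n=N/r$ satisfies $n\to\infty$ and $n=o(N)$. In what follows, probabilities refer to a random reordering of the first $N$ steps.

The averages $M_k=S_{N-k}/(N-k)$ form a martingale. By symmetry we may take $M_0=n^{-1/2}$. The martingale
$$W_N(y)=\frac N{\sqrt n}\big(M_{\lfloor yn\rfloor}-M_0\big)$$
has increments
$$d_k=\frac N{N-k-1}\cdot\frac{M_k-\xi_{N-k}}{\sqrt n}.$$

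Fix $y$. Uniformly for $k\le yn$, we have $\mathbb EM_k^2\le M_0^2+O(1/N)\to0$. Each $\xi_{N-k}$ has the empirical distribution, so uniform integrability gives $\mathbb E\max_{k\le yn}\xi_{N-k}^2/n\to0$. It also gives $n^{-1}\sum_{k<yn}\xi_{N-k}^2\to y$ in mean. To see this, truncate the squares, and use that draws without replacement are nonpositively correlated.

Hence $\mathbb E\max_{k<yn}d_k^2\to0$, and $\sum_{k<yn}d_k^2\to y$ in probability. Under these two conditions, the martingale functional central limit theorem (Ethier and Kurtz (1986), Theorem 7.1.4) shows that $W_N$ converges in law to a Brownian motion $W$ on compact intervals.

Since $M_{\lfloor yn\rfloor}=M_0(1+W_N(y)/r)$,
$$R_{N-\lfloor yn\rfloor}-r=r\Big(1-\frac{\lfloor yn\rfloor}N\Big)\Big(1+\frac{W_N(y)}r\Big)^2-r .$$
This converges in law to $2W(y)-y$ on compact intervals. The supremum of $2W(y)-y$ over $y\ge0$ exceeds $x$ with probability $e^{-x/2}$. Thus $\liminf\pi_N(x)\ge e^{-x/2}$ for each $x\ge0$. The bound is uniform in $x$, because $\pi_N$ is nonincreasing and $e^{-x/2}$ is continuous and tends to zero. As the sequence of $N$ was arbitrary, the lemma follows. $\square$

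## C Second derivative

We prove Proposition 4.2. For $|c|>\theta(t)$ we have $\psi_t''=2/t$, so only the waiting region needs an argument.

Put $w_t(x)=\psi_t(x\sqrt t)$, $g(x)=x^2$ and $\delta_t=\log\frac t{t-1}$. Then
$$w_1=g,\qquad w_t=\max(g,P_{\delta_t}w_{t-1}).$$
By induction $w_t$ is convex. Since $|w_t'(x)|\le2|x|$, Jensen's inequality gives
$$P_uw_t(x)\ge w_t(e^{-u/2}x)\ge w_t(x)-ux^2. \tag{22}$$

Let $D_t=P_{\delta_t}w_{t-1}-w_{t-1}$. We first show that
$$D_t(x)\le C(1+x^2)/t. \tag{23}$$
This is clear for $t=2,3$. For $t\ge3$, the recursion and (22) give
$$w_{t-1}\ge P_{\delta_t}P_{\delta_{t-1}-\delta_t}w_{t-2}\ge P_{\delta_t}\big(w_{t-2}-(\delta_{t-1}-\delta_t)g\big).$$
The recursion also gives $w_{t-1}-w_{t-2}\le D_{t-1}^+$. Therefore
$$D_t^+\le P_{\delta_t}\big(D_{t-1}^++(\delta_{t-1}-\delta_t)g\big).$$

For $t\ge4$, iterate this down to $k=\lfloor t/2\rfloor$. We have $P_ug\le1+g$ for every $u$, and $D_k^+\le D_k+\delta_kg$ by (22). With $u=\log(t/k)$, we obtain
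$$D_t\le P_uD_k+2\delta_k(1+g)=(P_{u+\delta_k}-P_u)w_{k-1}+2\delta_k(1+g).$$
Differentiating the formula for $P_u$ and using $|w_{k-1}'(x)|\le2|x|$ gives $|\partial_uP_uw_{k-1}(x)|\le C(1+x^2)$ for $u\ge\log2$. This proves (23).

Let $\omega$ be the nonnegative measure $w_{t-1}''$, and put $y=e^{-\delta_t/2}x$. By (22) and (23),
$$\int\mathbb E\Big(\frac Z{\sqrt t}-|z-y|\Big)^+\omega(dz)=\mathbb Ew_{t-1}\Big(y+\frac Z{\sqrt t}\Big)-w_{t-1}(y)\le\frac{C(1+y^2)}t .$$
Hence $\omega([y-t^{-1/2},y+t^{-1/2}])\le C(1+y^2)/\sqrt t$ for every real $y$. Summing over such intervals gives
$$0\le(P_{\delta_t}w_{t-1})''(x)=e^{-\delta_t}\sqrt{\frac t{2\pi}}\int e^{-t(z-y)^2/2}\,\omega(dz)\le C(1+x^2).$$
In the waiting region, this second derivative equals $t\,\psi_t''(x\sqrt t)$. That proves the displayed bound of Proposition 4.2, and Proposition 4.1 gives its last claim. $\square$

## References

Azar, Y., Ban, A. and Mansour, Y. (2016). When should an expert make a prediction? arXiv:1605.07483.

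Ban, A., Azar, Y. and Mansour, Y. (2017). The strategy of experts for repeated predictions. arXiv:1710.00537.

Breiman, L. (1967). First exit times from a square root boundary. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.* II(2), 9–16.

Darling, D. A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* 23, 143–155.

Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli* 7, 343–350.

Dierickx, G. and Einmahl, U. (2018). A general Darling–Erdős theorem in Euclidean space. *J. Theoret. Probab.* 31. arXiv:1608.04549.

Einmahl, U. (1989). The Darling–Erdős theorem for sums of i.i.d. random variables. *Probab. Theory Related Fields* 82, 241–257.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley.

Feller, W. (1946). The law of the iterated logarithm for identically distributed random variables. *Ann. of Math.* 47, 631–638.

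Graversen, S. E. and Peskir, G. (2000). Maximal inequalities for the Ornstein–Uhlenbeck process. *Proc. Amer. Math. Soc.* 128, 3035–3041.

Kühne, R. and Rüschendorf, L. (2000). Approximation of optimal stopping problems. *Stochastic Process. Appl.* 90, 301–325.

Kühne, R. and Rüschendorf, L. (2003). Approximate optimal stopping of dependent sequences. *Theory Probab. Appl.* 48.

Sakhanenko, A. I. (1985). Estimates in an invariance principle (in Russian). *Trudy Inst. Mat. (Novosibirsk)* 5, 27–44.

Shao, Q.-M. (1995). Strong approximation theorems for independent random variables and their applications. *J. Multivariate Anal.* 52, 107–130.
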